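# Complete Finite Prefixes Without Safety, Symbolically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Würdemann, Chatain, Haar and Panneke construct complete finite prefixes of symbolic unfoldings for safe high-level Petri nets whose markings are all reached within a bounded number of steps. They need an adequate order that respects size, and they compare each event with all smaller configurations. We remove both hypotheses and compare events with cone configurations only. Together with a global stopping test, this gives an algorithm that terminates exactly on the nets that have a complete finite prefix. A rule for breaking ties between tokens bounds the number of non-cut-off events by $\sum_M |M|!$, where $M$ ranges over the markings of cones. We prove that this bound is optimal in the exponent: for no $\varepsilon>0$ does every bounded net have a complete prefix with $O(\sum_M (|M|!)^{1-\varepsilon})$ non-cut-off events. To our knowledge, both bounds are new already for P/T nets.

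**Keywords:** Petri nets, high-level Petri nets, unfoldings, complete prefixes

## Introduction

The *unfolding* of a Petri net records its runs as partial orders [4]. McMillan [11] showed how to truncate it to a finite prefix that still represents every reachable marking. Esparza, Römer and Vogler [5] made this prefix small for *safe* nets, which never have two tokens on a place. Their ERV-algorithm uses a total adequate order and keeps at most one non-cut-off event for each marking of a cone configuration. Khomenko, Koutny and Vogler [9] give a general theory of such truncations.

For high-level nets, whose tokens carry colors, Chatain and Jard [2] defined the *symbolic* unfolding. Würdemann, Chatain, Haar and Panneke [12] observed that it has a complete finite prefix exactly if all markings are reached within a bounded number of steps. Their main theorem constructs such a prefix under two further hypotheses: the net is safe, and the adequate order puts configurations with fewer events first. Their cut-off\* criterion compares an event with all smaller configurations, as Heljanko [7] does for P/T nets. They leave bounded nets to future work.

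Safety matters even without colors. With two tokens on a place, a total adequate order need not exist (Example 2.2). The orders of [5] can then give prefixes exponentially larger than the state space (Example 3.5). The alternative in [5], a translation into safe nets, gives up concurrency.

In this paper we treat all finite high-level nets with decidable guards. For every adequate order, our algorithm terminates if and only if a complete finite prefix exists (Theorem 3.1). Its cut-off criterion looks at cones only, and the only global step is a stopping test. For total preorders, such as comparison by size, a marking $M$ of a cone accounts for at most $|M|!$ non-cut-off events. For P/T nets the criterion can be checked in polynomial time. Finally, no method at all can lower the exponent of the factorial (Theorem 5.1).

### Distinctions from earlier work

The descent argument for completeness is that of [5, 12]. Separating the order of exploration from the adequate order is an idea of Bonet et al. [1], and our stopping test is the usual check for an inductive invariant. Token symmetries have also been addressed by changing the structure that is built, for instance by merged processes [8] or by the semantics compared in [10]. We keep the standard unfolding.

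Our tie-breaking rule is a lexicographic term order. Ordering the outputs to break a symmetry is analogous to the use of shuffle operads in [3]. The lower bound uses an entropy inequality of Han's type [6].

## 1. High-level nets & their symbolic unfoldings

We recall the setting of [2, 12], allowing several tokens per place.

### 1.1. Nets

Fix a set $\mathit{Col}$ of *colors* with a decidable first-order theory that includes equality. A *net* $N$ has finite sets $P$ of places and $T$ of transitions. A transition $t$ has a list $(p_1,x_1),\dots,(p_r,x_r)$ of *input arcs* and a list of *output arcs*. Each arc consists of a place and a variable, and arcs may be repeated. As usual for unfoldings, $r\ge1$. The *guard* of $t$ is a formula in the variables on its arcs, and a satisfying assignment is a *mode*.

A *marking* $M$ is a multiset over $P\times\mathit{Col}$, with $|M|$ tokens. Firing $t$ in a mode removes the tokens described by the input arcs and adds those described by the output arcs. The initial markings are given by a list of places, one for each token, and a satisfiable formula on the colors of these tokens. We write $\mathcal R(N)$ for the set of reachable markings. A *P/T net* has one color, one variable and trivial guards.

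We call $N$ *symbolically compact* if, for some $n$, every reachable marking is reached by at most $n$ firings. In [12] this term includes safety; here it does not.

### 1.2. Unfoldings

There is one *initial condition* for each initial token, labeled by its place. These conditions form the *cut* of the empty configuration. Distinct conditions $b_1,\dots,b_r$ of a cut, labeled $p_1,\dots,p_r$, determine the *event*
$$e=(t,\{(b_1,x_1),\dots,(b_r,x_r)\})$$
with label $t$. We call $(b_1,\dots,b_r)$ an *input list* of $e$. An event has several input lists if arcs are repeated. For the $j$-th output arc of $t$, it has an *output* condition $(e,j)$, labeled by the place of that arc. Adding $e$ replaces its inputs in the cut by its outputs.

Let $C$ be a finite set of events built in this way. An *instantiation* $\theta$ of $C$ colors the initial conditions and the outputs of $C$ so that the initial formula holds and the colors at each event come from a mode. If an instantiation exists, $C$ is a *configuration*. Its colored cut gives a marking $\mathit{mark}(C,\theta)$, and $\mathcal M(C)$ is the set of these markings.

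The events occurring in configurations form the *symbolic unfolding*. The *cone* $[e]$ is the configuration consisting of $e$ and its causal predecessors. Three properties follow directly from the definitions.

**(U1)** Every firing from $\mathit{mark}(C,\theta)$ is realized by adding an event to $C$ and extending $\theta$, and conversely. So the markings reached by $j$ firings are those in the sets $\mathcal M(C)$ with $|C|=j$.

**(U2)** There are finitely many configurations of each size.

**(U3)** Let $C\subseteq\hat C$ and $C'$ be configurations, and let $\theta$ instantiate $\hat C$ and $\theta'$ instantiate $C'$. Let $\varphi$ be a bijection from the cut of $C$ to that of $C'$ that preserves labels and colors. Extend $\varphi$ to $\hat C\setminus C$, one event at a time, by
$$\varphi(t,\{(b_i,x_i)\}_i)=(t,\{(\varphi b_i,x_i)\}_i),\qquad \varphi(f,j)=(\varphi f,j).$$
Then the *shift* $\varphi(\hat C):=C'\cup\varphi(\hat C\setminus C)$ is a configuration. Copying the colors gives it an instantiation with marking $\mathit{mark}(\hat C,\theta)$.

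### 1.3. Complete prefixes and cores

A *prefix* is a causally closed set $G$ of events, together with its conditions. Let $\mathcal M(G)$ be the union of the sets $\mathcal M(C)$ over the configurations $C\subseteq G$. We call $G$ a *core* if $\mathcal M(G)=\mathcal R(N)$.

As in [12], a prefix is *complete* if every reachable marking is represented by an instantiated configuration in it, from which every enabled firing is realized by an event of the prefix. In particular, a complete prefix is a core. Conversely, put
$$\mathit{Ext}(G)=\{e \mid [e]\setminus\{e\}\subseteq G\}.$$
If $G$ is a finite core, then $\mathit{Ext}(G)$ is a complete finite prefix by (U1). We regard $G$ as its set of non-cut-off events. By (U1), only symbolically compact nets can have a finite core.

## 2. Cut-off events without safety

### 2.1. Adequate preorders

For a preorder $\preceq$ on configurations, write $\prec$ for its strict part. Write $C\sim C'$, and call the configurations *tied*, if $C\preceq C'\preceq C$.

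**Definition 2.1 (Adequate preorder).** A decidable preorder $\preceq$ is *adequate* if:

1. $\prec$ is well-founded, and $C\subsetneq C'$ implies $C\prec C'$;
2. tied configurations have the same size;
3. for every shift as in (U3) with $C'\ne C$, the relation $C'\prec C$ implies $\varphi(\hat C)\prec\hat C$, and $C'\sim C$ implies $\varphi(\hat C)\sim\hat C$.

It *respects size* if $|C|<|C'|$ implies $C\prec C'$.

The adequate orders of [12] give adequate preorders without ties between distinct configurations. Comparison by size [11] is a total adequate preorder on every net. So is comparison by size and then by Parikh vector [5].

**Example 2.2.** Let a place $p$ hold $k$ tokens, and let $t$ move a token to a place $p'$. The unfolding has $k$ events. Their cones have the same marking, and every core contains all of them. For $k=2$, the relation $\{e_1\}\prec\{e_2\}$ would give $\{e_1,e_2\}\prec\{e_1,e_2\}$ by a shift. So no adequate order is total.

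### 2.2. Breaking ties

Since ties cannot be resolved once and for all, we resolve them separately for each way of listing a cut.

Give every event $e$ without outputs a *dummy* output $(e,1)$, with a special label and color. Dummies are used only in this tie-breaking and do not count in $\mathit{mark}$. The *ends* of a configuration are the conditions of its cut and its dummies. A *listing* is an enumeration $\bar b=(b_1,\dots,b_k)$ of the ends. Its *word* $w(\bar b,\theta)$ is the sequence of their pairs (label, color).

Consider the alphabet consisting of the initial conditions and the pairs $(t,j)$, and fix a total order on it. The *code* of an initial condition is the condition itself. For an event $e$ labeled $t$, put
$$\mathit{code}(e,j)=(t,j)\,\mathit{code}(a_1)\cdots\mathit{code}(a_r),$$
where $(a_1,\dots,a_r)$ is the input list of $e$ that makes this string lexicographically least.

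Codes are terms in prefix notation. Hence no code is a proper prefix of another, and distinct conditions have distinct codes. Lexicographic comparison of codes is thus a strict total order $\lhd$ on conditions, dummies included. We extend it lexicographically to lists of equal length. If $e'$ and $e$ have the same label, then
$$(e',j)\lhd(e,j)\iff \text{the least input list of } e' \text{ is} \lhd \text{ that of } e. \tag{1}$$

The next lemma is the key step. However a configuration is continued, the continuation influences $\lhd$ only through a choice of listing.

**Lemma 2.3.** Let $C\subseteq\hat C$ be configurations, and let $\bar d$ be a listing of $\hat C$. There is a listing $\bar b$ of $C$ with the following property. Suppose that $\theta$ instantiates $\hat C$, that $\theta'$ instantiates $C'$, and that $\bar b'\lhd\bar b$ is a listing of $C'$ with $w(\bar b',\theta')=w(\bar b,\theta)$. Then the shift along $\varphi:b_i\mapsto b_i'$ satisfies $\varphi(\bar d)\lhd\bar d$.

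*Proof.* Shifts are performed event by event and preserve words. By induction, it therefore suffices to treat $\hat C=C\cup\{f\}$.

Write $\bar d=\bar u\,o\,\bar v$, where $o$ is the first output of $f$ in $\bar d$, possibly a dummy. Let $\bar v_0$ be $\bar v$ with the outputs of $f$ deleted, and let $\bar a$ be the least input list of $f$. Put
$$\bar b=\bar u\,\bar a\,\bar v_0 .$$
This is a listing of $C$. Consider the first position at which $\varphi(\bar b)=\bar b'$ differs from $\bar b$.

- If it lies in $\bar u$, then $\varphi(\bar d)\lhd\bar d$ at the same position.
- If it lies in $\bar a$, then $\varphi$ fixes $\bar u$, and $\varphi(\bar a)\lhd\bar a$. Since $\varphi(\bar a)$ is an input list of $\varphi f$, (1) gives $\varphi o\lhd o$.
- If it lies in $\bar v_0$, then $\varphi$ fixes $\bar u$ and $\bar a$, hence also $f$ and its outputs. So $\varphi(\bar d)$ and $\bar d$ first differ in the same pair of conditions as $\bar b'$ and $\bar b$. ∎

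### 2.3. The cut-off criterion

**Definition 2.4 (Cut-off event).** Let $\mathcal F$ be a finite set of configurations, called *competitors*. An event $e$ is a *cut-off* with respect to $\mathcal F$ if the following holds. For every instantiation $\theta$ and every listing $\bar b$ of $[e]$, there are $C'\in\mathcal F\setminus\{[e]\}$ and an instantiation $\theta'$ of $C'$ such that

**(a)** $C'\prec[e]$ and $\mathit{mark}(C',\theta')=\mathit{mark}([e],\theta)$, or

**(b)** $C'\sim[e]$ and some listing $\bar b'\lhd\bar b$ of $C'$ has $w(\bar b',\theta')=w(\bar b,\theta)$.

A pair $(\theta,\bar b)$ for which this fails is a *witness* for $e$.

Without ties, (b) is void. Condition (a) is then the cut-off criterion of [12] if the competitors are cones, and the cut-off\* criterion if they are arbitrary configurations.

**Proposition 2.5.** Let $Z$ be a set of events, each of which is a cut-off with respect to some finite set of competitors. For every configuration $\hat C$ there are finitely many configurations $C_1,\dots,C_l\preceq\hat C$, disjoint from $Z$, with $\mathcal M(\hat C)\subseteq\bigcup_i\mathcal M(C_i)$.

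*Proof.* Write $C'\sqsubset C$ if either $C'\prec C$, or the two configurations are tied, have equally many ends, and the least listing of $C'$ is $\lhd$ that of $C$. This relation is well-founded. Indeed, a descending chain has only finitely many $\prec$-steps, and each class of tied configurations is finite by (U2). We use induction on $\sqsubset$.

If $\hat C\cap Z=\emptyset$, there is nothing to prove. Otherwise take $e\in\hat C\cap Z$, with its competitors $\mathcal F$. Let $\bar d$ be the least listing of $\hat C$, and let $\bar b$ be the listing of $[e]$ given by Lemma 2.3. For an instantiation $\theta$ of $\hat C$, apply Definition 2.4 to $\bar b$ and the restriction of $\theta$ to $[e]$.

In case (a), shift along any bijection of the cuts that preserves labels and colors. This gives $\varphi(\hat C)\prec\hat C$. In case (b), shift along $b_i\mapsto b_i'$. This gives $\varphi(\hat C)\sim\hat C$ and $\varphi(\bar d)\lhd\bar d$. In both cases,
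$$\varphi(\hat C)\sqsubset\hat C\qquad\text{and}\qquad \mathit{mark}(\hat C,\theta)\in\mathcal M(\varphi(\hat C)).$$
As $\theta$ varies, only finitely many configurations $\varphi(\hat C)$ occur, since each is determined by $C'\in\mathcal F$ and a bijection of finite sets. Apply the induction hypothesis to each of them. ∎

## 3. The algorithm: termination & size

The algorithm maintains a set $G$ of non-cut-off events and a set $Z$ of cut-offs. Events in $\mathit{Ext}(G)\setminus(G\cup Z)$ are *pending*. Section 4 shows that all tests are effective.

**Algorithm 1.**

1. Set $G=Z=\emptyset$.
2. If no event is pending, return $\mathit{Ext}(G)$.
3. *(Stopping test.)* If $\mathcal M(G)$ is closed under firing, return $\mathit{Ext}(G)$.
4. Select a pending event $e$. Let $\mathcal F=\{\emptyset\}\cup\{[e']\mid e'\in\mathit{Ext}(G)\}$.
5. If $e$ is a cut-off with respect to $\mathcal F$, add it to $Z$. Otherwise add it to $G$. Go to step 2.

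In the *global version*, $\mathcal F$ consists of all configurations contained in $\mathit{Ext}(G)$. The selection is *fair* if no event stays pending forever, as with a queue. It is *minimal* if no pending event has a cone $\prec[e]$.

A *local marking* is the multiset of letters of a word $w(\bar b,\theta)$ of a cone $[e]$. It is a marking in $\mathcal M([e])$, with one dummy token added if $e$ has no outputs. Let $\mathit{Loc}(N)$ be the set of local markings. Let $\mathrm{ord}(M)$ be the number of words whose multiset of letters is $M$.

**Theorem 3.1.** Let $N$ be any net and $\preceq$ any adequate preorder.

1. If Algorithm 1 stops, in either version and with or without the stopping test, it returns a complete finite prefix.
2. With fair selection, Algorithm 1 stops if and only if $N$ is symbolically compact.
3. If $\preceq$ respects size and selection is minimal, the global version without the stopping test stops if and only if $N$ is symbolically compact.
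4. If $\preceq$ is total and selection is minimal, then in either version, at all times,
$$|G|\le\sum_{M\in\mathit{Loc}(N)}\mathrm{ord}(M)\le\sum_{M\in\mathit{Loc}(N)}|M|!\,.$$
If $\mathit{Loc}(N)$ is finite, the algorithm then stops even without the stopping test.

Part 3 contains the main theorem of [12] as the case of safe nets without ties. Comparison by size with minimal selection is fair by (U2), so it satisfies the hypotheses of all four parts.

*Proof.* We use the following observation. If a configuration $C$ is disjoint from $Z$ and not contained in $G$, then a causally minimal event of $C\setminus G$ is pending.

(1) The set $\mathcal M(G)$ contains the initial markings and only reachable ones. So the stopping test succeeds exactly if $G$ is a core. If no event is pending, the observation shows that $G$ contains every configuration disjoint from $Z$. Then $G$ is a core by Proposition 2.5. In both cases $\mathit{Ext}(G)$ is complete. This also proves "only if" in parts 2 and 3.

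(2) Let $N$ be symbolically compact. Suppose that the run is infinite, with limit sets $G_\infty$ and $Z_\infty$. By (U1) and (U2), finitely many configurations represent all of $\mathcal R(N)$. By Proposition 2.5, so do finitely many configurations disjoint from $Z_\infty$. By fairness and the observation, these lie in $G_\infty$, and hence in $G$ at some finite stage. At that stage the stopping test succeeds, a contradiction.

(3) Let $n$ firings suffice to reach every marking. Suppose that an event $e$ with $|[e]|>n$ is selected. By minimality, no pending event has a cone of size at most $n$. So $G$ contains every configuration of size at most $n$ that is disjoint from $Z$.

Since $\preceq$ respects size, Proposition 2.5 shows that these configurations represent all reachable markings. Each of them is $\prec[e]$, so $e$ is a cut-off by (a). Thus $G$ contains only events with cones of size at most $n$. By (U2), only finitely many events are ever pending.

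(4) We first claim that if $e,e'\in G$ and $[e']\preceq[e]$, then $[e']$ was a competitor when $e$ was selected. Otherwise, at that time, some event of $[e']\setminus\{e'\}$ was not in $G$. A causally minimal such event $f$ was pending, because it entered $G$ later. But $[f]\prec[e']\preceq[e]$, contradicting minimality.

Now fix, for every event of $G$, a witness from the time of its selection. Suppose that distinct $e,e'\in G$ have witnesses $(\theta,\bar b)$ and $(\theta',\bar b')$ with the same word. Then $\bar b\ne\bar b'$. For otherwise each cone would have an output of the other event among its ends, giving $e\in[e']$ and $e'\in[e]$.

By totality and symmetry, we may assume that $[e']\prec[e]$, or that $[e']\sim[e]$ and $\bar b'\lhd\bar b$. By the claim, (a) or (b) then applies to $(\theta,\bar b)$, a contradiction. So the witnesses have distinct words, which proves the bound. If the bound is finite, only finitely many events are ever pending. ∎

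If there are no ties, the same proof gives distinct *markings* to the witnesses. This recovers the bound of [5, 12] for safe nets. In Example 2.2, the bound $\sum\mathrm{ord}(M)=k$ is attained.

The authors of [12] ask for classes with infinitely many markings on which comparing cones suffices for termination. The proof above provides such classes.

**Corollary 3.2.** Let $N$ be bounded. Suppose that the permutations of $\mathit{Col}$ preserving the guards and the initial formula have finitely many orbits on $\mathit{Col}^j$ for each $j$. Then Algorithm 1, with a total preorder and minimal selection, stops without the stopping test.

*Proof.* Such permutations map instantiations to instantiations and witnesses to witnesses. So the words in the proof of part 4 lie in distinct orbits. Their length is bounded, so there are finitely many orbits. ∎

This applies, for example, to guards over pure equality or over $(\mathbb Q,<)$, with finitely many constants.

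If one gives up the local criterion, an elementary argument also yields the bound $|\mathcal R(N)|-1$. A net consisting of a single path shows that this bound is tight.

**Proposition 3.3.** Start with $G=\emptyset$. While $G$ is not a core, add an event of $\mathit{Ext}(G)$ that enlarges $\mathcal M(G)$, choosing one with a cone of least size. This stops exactly on the symbolically compact nets, and $|G|\le|\mathcal R(N)|-1$.

*Proof.* A suitable event exists by (U1), and each step adds a marking. Suppose that the run is infinite and that some stage $G_1$ represents all markings reached within $j$ firings. By (U2), at some later stage $G_2$ the chosen cone is larger than all cones of events in $\mathit{Ext}(G_1)$. Then no event of $\mathit{Ext}(G_1)$ enlarges $\mathcal M(G_2)$. So $G_2$ represents all markings reached within $j+1$ firings. By induction on $j$, the net is not symbolically compact. ∎

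Two examples show why the stopping test and the tie-breaking rule are needed.

**Example 3.4 (The stopping test).** Let $\mathit{Col}=\mathbb N$, and let one place hold the color $0$. Transition $t$ increments the color, and transition $u$ replaces it by an arbitrary color. One firing reaches every marking. Compare configurations by their number of $u$-events, and then by size. This preorder is adequate, but no event in the chain $t,t,t,\dots$ is a cut-off or a cut-off\* event. So the hypothesis on the order cannot simply be deleted from the theorem of [12].

**Example 3.5 (Ties).** Start with one token on $a_0$, and for $1\le i\le n$ take the transitions
$$a_{i-1}\to 2p_i+c_i,\qquad c_i+p_i\to d_i,\qquad d_i+p_i\to a_i .$$
There are $3n+1$ reachable markings, with at most three tokens each. Configurations with the same marking are chains with the same label sequence, so the orders of [5] do not separate them. Both criteria of [12] therefore keep all $5(2^n-1)$ events of the unfolding. Theorem 3.1 gives $|G|\le(3+2+1)n$.

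## 4. Checking cut-offs

The instantiations of a configuration are defined by the conjunction of the initial formula, the guards of its events, and the equalities along its arcs. Equality of two markings is a finite disjunction, over the label-preserving bijections of the cuts, of equalities between colors. There are finitely many listings, competitors, and configurations in a finite prefix.

Hence membership in $\mathit{Ext}(G)$, Definition 2.4, the stopping test and the test in Proposition 3.3 are all expressed by first-order sentences, and so are decidable. The proof of Theorem 3.1(2) still works if the stopping test is run only in rounds $1,2,4,8,\dots$

For P/T nets, the listings need not be enumerated.

**Proposition 4.1.** For P/T nets, the cut-off test of Algorithm 1 takes time polynomial in the number of events and conditions of $\mathit{Ext}(G)$, apart from evaluating $\preceq$.

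*Proof.* The order $\lhd$ can be tabulated inductively by (1), and (a) is checked directly. Suppose that (a) fails. Consider the other competitors that are tied with $[e]$ and have the same multiset of end labels.

For a given word, the least listing takes the ends of each label in increasing order. So $e$ has a witness if and only if some word is *winning*, meaning that for this word no such competitor has a smaller least listing than $[e]$.

Build a word $u$ letter by letter. Maintain the set $S$ of competitors whose listing agrees with that of $[e]$ so far. Append any label $p$ such that $[e]$ has an unused $p$-end, and the least one is no larger than the least unused $p$-end of any member of $S$. If $u$ is completed, it is winning.

Suppose that the process gets stuck although some word $w$ is winning. Take the first position of $w$ that is the $j$-th occurrence of a label $p$ occurring fewer than $j$ times in $u$. Then $p$ occurs exactly $j-1$ times in $u$. All earlier positions of $w$ use ends already used along $u$, so the members of $S$ agree with $[e]$ there. Since $w$ is winning, $p$ can be appended, a contradiction. ∎

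## 5. Optimality of the size bound

We now show that the factorial in Theorem 3.1 is necessary. The result concerns all cores, so it applies to every complete prefix and every cut-off criterion.

**Theorem 5.1.** For all $0<\varepsilon<1$ and $c>0$ there is an acyclic bounded P/T net $N$ in which every core has more than
$$c\sum_{M\in\mathit{Loc}(N)}(|M|!)^{1-\varepsilon}$$
events.

In our net, the cells of a grid share a supply of tokens. An *observer* depends on all cells except those on one line. Its local marking shows how many tokens are left, but not which cells on the line will take them. An entropy argument shows that the identities of the consumed tokens must reveal most of this information. So the core needs many events for each observer.

### 5.1. An entropy estimate

Fix $h\ge2$ and a large integer $q$, and write $[q]=\{1,\dots,q\}$. Put
$$V=[q]^{h\times h},\qquad s=q^h,\qquad \Delta=s^{h-1},\qquad m=q^{h+2}.$$
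The matrices in $V$ are called *cells*. A *subcube* is a matrix over $[q]\cup\{*\}$, identified with the set of cells that match it. A *line* is a subcube whose stars form exactly one row. A line has $s$ cells, and for each row the $\Delta$ corresponding lines partition $V$. There are $\rho=h\Delta$ lines in all.

Let $\Omega$ be the set of maps $\omega:[m]\times[\Delta]\to V$. We think of $(i,j)$ as the $j$-th token on a place $p_i$. The *table* of $\omega$ is
$$X(i,v)=|\{j\mid\omega(i,j)=v\}|.$$
For $Q\subseteq V$, let $X|_Q$ be its restriction to $v\in Q$. For a line $L$, let $\omega_L$ arise from $\omega$ by replacing all values in $L$ by a blank. Entropies $H$ use natural logarithms.

**Lemma 5.2.** For each table $X$, choose some $\alpha_X\in\Omega$ with table $X$. Let $\omega$ be uniform on $\Omega$, with table $X$. Put $\alpha=\alpha_X$ and $Y_L=X|_{V\setminus L}$. Then
$$\frac1\rho\sum_L H(\alpha_L\mid Y_L)\ \ge\ m\big((h-1)\ln q-2\big).$$

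*Proof.* We first show that
$$\sum_L H(\alpha\mid\alpha_L)\le H(\alpha). \tag{2}$$
Let $\alpha^a$ record row $a$ of all values of $\alpha$, and let $\alpha^{-a}$ record the other rows. Let $L_1,\dots,L_\Delta$ be the lines with stars in row $a$. Then $\alpha^{-a}$ determines which tokens are sent to each $L_j$. Let $U_j$ be the restriction of $\alpha^a$ to these tokens.

The variable $\alpha_{L_j}$ carries the same information as $\alpha^{-a}$ together with all $U_{j'}$ for $j'\ne j$. Hence
$$\sum_j H(\alpha\mid\alpha_{L_j})\le\sum_jH(U_j\mid\alpha^{-a},U_1,\dots,U_{j-1})=H(\alpha^a\mid\alpha^{-a})\le H(\alpha^a\mid\alpha^1,\dots,\alpha^{a-1}).$$
Summing over $a$ gives (2).

For the uniform $\omega$, the expected number of blanks is $m$. So $H(\omega\mid\omega_L)=m\ln s$, and therefore $\sum_LH(\omega\mid\omega_L)=H(\omega)$.

The variables $\alpha$ and $X$ determine each other. Moreover, $Y_L$ is a function of $\alpha_L$, and also of $\omega_L$. Thus
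$$\begin{aligned}
H(\alpha_L\mid Y_L)&=H(X\mid Y_L)-H(\alpha\mid\alpha_L)\\
&\ge H(X\mid\omega_L)-H(\alpha\mid\alpha_L)\\
&=H(\omega\mid\omega_L)-H(\omega\mid X,\omega_L)-H(\alpha\mid\alpha_L).
\end{aligned}$$
Sum over $L$, and use (2) and $H(\omega)-H(\alpha)=H(\omega\mid X)$. This gives
$$\sum_LH(\alpha_L\mid Y_L)\ge H(\omega\mid X)-\sum_LH(\omega\mid X,\omega_L). \tag{3}$$

We estimate both terms using $\ln n!\le\binom n2$. First,
$$H(\omega\mid X)=\sum_i\mathbb E\Big[\ln\Delta!-\sum_v\ln X(i,v)!\Big]\ge m\Big(\ln\Delta!-\frac{\binom\Delta2}{|V|}\Big)\ge m\Delta\Big(\ln\Delta-\frac32\Big).$$
Second, let $n_i$ be the number of tokens of $p_i$ sent to $L$. Given $X$ and $\omega_L$, there are at most $\prod_i n_i!$ possibilities for $\omega$. So
$$H(\omega\mid X,\omega_L)\le\sum_i\mathbb E\binom{n_i}2=m\binom\Delta2\Delta^{-2}\le\frac m2 .$$
Insert both estimates into (3), divide by $\rho=h\Delta$, and use $\ln\Delta=h(h-1)\ln q$. ∎

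### 5.2. The nets

Write $Q\to Q'$ if the subcube $Q'$ arises from $Q$ by replacing one non-star entry by a star. A *hyperplane* is a subcube with exactly one non-star entry. Call a pair $(L,\omega)$ *good* if $\omega$ sends at most $(1+1/h)m$ tokens into $L$. This depends only on $L$ and $Y_L$. Put $D=\lceil\log_2\rho\rceil$, and let $\Lambda$ be a positive integer to be chosen later.

Initially, each of the places $p_1,\dots,p_m$ holds $\Delta$ tokens, and for each cell $v$ a place $c_v$ holds one token. All other places are empty. There are three kinds of transitions.

- **Collectors.** There is a transition $t_{Q,y}$ for each subcube $Q$ and each restriction $y$ of a table to $Q$.
  - If $Q$ is a cell $v$, it consumes the token on $c_v$ and $y(i,v)$ tokens from each $p_i$. Otherwise it consumes one token from a place $\langle Q'',Q,y|_{Q''}\rangle$ for every $Q''\to Q$.
  - It produces one token on $\langle Q,Q',y\rangle$ for every $Q\to Q'$. If $Q$ is a hyperplane, it also produces one on a place $z^0_{Q,y}$. If $Q=V$, it produces one on a place of its own.
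- **Doublers.** For each hyperplane $W$, each $y$ as above and $1\le j\le D$, there is a transition $z^{j-1}_{W,y}\to2z^j_{W,y}$.
- **Observers.** For each good pair $(L,\omega)$ there are $\Lambda$ transitions. With $X$ the table of $\omega$, each consumes one token from $z^D_{W,X|_W}$ for every hyperplane $W$ disjoint from $L$. Each produces one token on a place of its own.

The net is acyclic and has nonempty presets, so it is bounded. The inputs of an observer depend only on $L$ and its *view* $X|_{V\setminus L}$.

**Lemma 5.3.** All events with the same label have the same local marking. For fixed $h$ and large $q$, the local marking of an observer has at most $(1+2/h)m$ tokens.

*Proof.* By induction on the number of stars, a configuration has at most one collector event for each subcube. So the cone of an event labeled $t_{Q,y}$ consists of one event labeled $t_{Q',y|_{Q'}}$ for each subcube $Q'\subseteq Q$. The cone of a doubler event adds one chain of doublers to the cone of a hyperplane collector.

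A subcube is disjoint from $L$ exactly if it lies in a hyperplane disjoint from $L$. Hence the cone of an observer event consists of that event, one collector for each subcube disjoint from $L$, and one chain of $D$ doublers for each hyperplane disjoint from $L$. In every case, the label determines the multiset of labels in the cone, and hence the marking.

An observer's local marking has:

- at most $(1+1/h)m$ tokens on the places $p_i$;
- $s$ tokens on the places $c_v$, and one on its own output place;
- at most $h^2qD$ tokens on the places $z$;
- one token for each pair $Q\to Q'$ such that $Q'$ meets $L$ and $Q$ does not.

Exactly $2^{h^2-h}(q+1)^h$ subcubes meet $L$, and each has at most $h^2q$ predecessors. So the last three items contribute $O_h(q^{h+1})$ tokens. This is at most $m/h$ for large $q$. ∎

*Proof of Theorem 5.1.* Let $G$ be a core. For a line $L$ and a view $y$ of a good pair, choose an observer $o(L,y)$ with this line and view that labels the fewest events of $G$. Let $\nu(L,y)$ be the number of these events.

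Given a table $X$, fire all collectors $t_{Q,X|_Q}$, and then the doublers as often as possible. Since $2^D\ge\rho$, we can then fire $o(L,X|_{V\setminus L})$ for every line $L$ for which it is defined. Some configuration $C_X\subseteq G$ represents the resulting marking.

Because $t_{V,X}$ and the observers have output places of their own, $C_X$ contains events with these labels. In particular, $\nu(L,y)\ge1$, and $C_X$ contains the cell collectors for $X$. These collectors consume all initial conditions on the places $p_i$. This defines a map $\alpha_X\in\Omega$ with table $X$.

The cone of the observer event for $L$ contains the collector events of all cells outside $L$. So this event determines $(\alpha_X)_L$. Consequently, given a good view $Y_L=y$, the variable $\alpha_L$ takes at most $\nu(L,y)$ values. It follows that
$$H(\alpha_L\mid Y_L)\le\mathbb E\big[\mathbf 1_{\text{good}}\ln\nu(L,Y_L)\big]+\Pr[\text{not good}]\,\ln|\Omega| .$$
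The number of tokens sent into $L$ is binomial with mean $m$. By Chernoff's bound, $\Pr[\text{not good}]\le e^{-m/(3h^2)}$. Since $\ln|\Omega|=m\Delta\ln|V|$, the last term is at most $1$ for large $q$.

By Lemma 5.2, the average of $\ln\nu(L,Y_L)$ over the good pairs is therefore at least $m((h-1)\ln q-3)$. Let $A$ be the number of observers. Each good pair has equally many observers, so Jensen's inequality gives
$$|G|\ge A\exp\big(m((h-1)\ln q-3)\big). \tag{4}$$

The local markings of collectors and doublers do not depend on $\Lambda$. Choose $\Lambda$ so large that $A$ exceeds the sum of $|M|!$ over these markings. By Lemma 5.3 and $n!\le n^n$,
$$\sum_{M\in\mathit{Loc}(N)}(|M|!)^{1-\varepsilon}\le2A\exp\Big((1-\varepsilon)\big(1+\tfrac2h\big)\,m\,\big((h+2)\ln q+1\big)\Big). \tag{5}$$
Fix $h$ with $(1-\varepsilon)(1+2/h)(h+2)<h-1$. Then the quotient of the right-hand sides of (4) and (5) tends to infinity with $q$. ∎

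**Remark 5.4.** The proof of (4) works for every $m\ge q^{h+2}$. Fix $h=2$ and a large $q$, and let $m$ grow. The nets are then $k$-bounded for a constant $k$, and the largest number of tokens in a reachable marking is $K=\Theta(m)$. For large $\Lambda$ we have $|\mathit{Loc}(N)|\le2A$. So every core has at least $2^{\Omega(K)}|\mathit{Loc}(N)|$ events.

## 6. Conclusions and outlook

Neither safety nor a size-respecting order is needed to construct complete finite prefixes of symbolic unfoldings. Cut-offs can be decided by comparing cones, and with a stopping test the algorithm terminates whenever a complete finite prefix exists. Without safety, the bound of one event per local marking becomes one event per ordering of a local marking, and the exponent of the resulting factorial cannot be lowered.

The nets of Theorem 5.1 have some markings with far more tokens than their typical local markings. If all reachable markings have at most $K$ tokens, our results place the optimal factor in front of $|\mathit{Loc}(N)|$ between $2^{\Omega(K)}$ and $K!$. We have not determined it. An experimental evaluation of the tie-breaking rule also remains to be done.
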